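# A short proof of the near optimality of the projected nearest neighbor estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of a theorem of Zhang [*Ann. Statist.* **41** (2013) 2149–2175]. It states that for linear regression over an $\ell_q$ ball, $0<q\le1$, with any $n\times p$ design matrix, some projected nearest neighbor estimator is within a factor $O(\log^{1-q/2}p)$ of the minimax prediction risk. We project onto the set of columns that maximizes a penalized volume. The lower bound is then one integration by parts, and the upper bound is one random rounding. Restricted invertibility, entropy numbers and chaining are not needed, and the constant no longer depends on $q$. For $q=1$, the argument also gives a deterministic polynomial time estimator within a factor $O(\sqrt{\log p})$ of the optimal.

## 1. Introduction

In sparse linear regression, one estimates $y=X\theta$ from a noisy observation, knowing the design matrix $X$ and knowing that $\theta$ is approximately sparse. Most optimality results for this problem require $X$ to be close to an isometry on sparse vectors. Zhang [21] removed this requirement. He showed that for every $X$, an orthogonal projection combined with constrained least squares is minimax up to a logarithmic factor.

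His proof rests on substantial results from convex geometry. The lower bound uses the restricted invertibility theory of Bourgain and Tzafriri. The upper bound uses entropy estimates for $\ell_q$ balls and their images, together with chaining and peeling. In this paper we prove the theorem, in a stronger form, using only linear algebra and calculus.

### 1.1. Problem setup

Let $X$ be an $n\times p$ matrix with columns $x_1,\dots,x_p$. For $0<q\le1$, put
$$
\ell_q=\Big\{\theta\in\mathbb R^p:\sum_j|\theta_j|^q\le1\Big\},\qquad K=X\ell_q .
$$
We observe $\tilde y=y+g$, where $y\in K$ is unknown and $g$ is a centered Gaussian vector with covariance $\sigma^2I$. The risk of an estimator $M$ and the minimax risk are
$$
R_M(K,\sigma)=\sup_{y\in K}\mathbb E\|M(\tilde y)-y\|^2,\qquad R^*(K,\sigma)=\inf_M R_M(K,\sigma).
$$

Write $N_K(z)$ for a point of $K$ nearest to $z$. We use the same letter for a subspace and for the orthogonal projection onto it. The *projected nearest neighbor estimator* [21] associated with a subspace $P$ is
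$$
H_P(\tilde y)=P\tilde y+N_{P^\perp K}(P^\perp\tilde y).
$$

### 1.2. Main contribution

Logarithms are natural, and throughout the paper
$$
L=(\log (ep))^{1-q/2}\ge1 .
$$

**Theorem 1.** *For every $n\times p$ matrix $X$, $0<q\le1$ and $\sigma\ge0$, there is a subspace $P$, spanned by columns of $X$, such that*
$$
R_{H_P}(X\ell_q,\sigma)\le 1000\,L\,R^*(X\ell_q,\sigma).
$$

The main theorem of [21] has the factor $O(c_q\log^{1-q/2}p)$, with $c_q=O(2^{1/q}q^{-1}\log(2/q))$. Since $\log(ep)\le3\log p$ for $p\ge2$, Theorem 1 implies it with $c_q$ replaced by an absolute constant.

A suitable subspace can be found by local search. Let $\Delta=\max_j\|x_j\|$.

**Theorem 2.** *For $\sigma>0$, a deterministic algorithm finds a subspace $P$ and a number $\bar R$ such that*
$$
R^*(X\ell_q,\sigma)\le R_{H_P}(X\ell_q,\sigma)\le \bar R\le4000\,L\,R^*(X\ell_q,\sigma).
$$
*It uses a number of arithmetic operations polynomial in $n$, $p$ and $\log(2+\Delta/\sigma)$. For $q=1$ and rational input, $H_P(\tilde y)$ can be computed in deterministic polynomial time.*

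The corresponding result in [21] has the factor $O(c_q\log p)$, and its estimator is randomized.

### 1.3. Intuition

Take $\sigma=1$. Projecting onto $k$ columns costs $k$ in risk. If every column is within distance $(k+1)^{1/q}$ of their span, then least squares on the residual costs a further $O((k+1)L)$.

Conversely, suppose that each of the $k$ columns is at distance at least $k^{1/q}$ from the span of the other $k-1$. The set $K$ contains all their combinations with coefficients in $[-k^{-1/q},k^{-1/q}]$. These form a $k$-dimensional parallelepiped whose opposite facets are at least $2$ apart. However skewed it is, no estimator has risk much smaller than $k$ on it.

So we want a set of columns with both properties. They say exactly that adding or deleting one column does not increase the volume spanned by the set, divided by $(k!)^{1/q}$. We therefore maximize this ratio.

### 1.4. Related work

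The closest work is [21], which builds on Javanmard and Zhang [9] and on Raskutti, Wainwright and Yu [16]. We know of no other proof of its main theorem. Neykov [13, 14] has recently constructed efficient, nearly optimal estimators for other families of constraint sets.

The notion of a wide set, and the use of maximum volume to find one, are taken from [9, 21]. Maximum volume also appears in Naor and Youssef [12], and local search on volumes is a standard tool in rank-revealing factorizations [8]. In [21], a wide set is found for each fixed $k$. Restricted invertibility [4, 6, 17] then produces a Euclidean ball inside $K$, and a case analysis of Kolmogorov widths selects $k$. Here the penalty selects the dimension and the subspace together, and the lower bound is proved on the wide set itself. These two changes are the main contribution of this paper.

The analytic techniques are classical. The integration by parts is the proof of the van Trees inequality [7, 18], with the usual cosine-squared prior [2]. The upper bound for least squares is due, up to constants, to [16] and [21]. Our proof of it is a version of Maurey's empirical method [15], which has been applied to $\ell_q$ hulls in [5, 20] and to least squares over convex hulls in [1]. We combine it with a penalized maximum over models, as in [3], and with the offset form of the least squares inequality, as in [11]. Everything needed for Theorem 1 is proved below.

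## 2. Preliminaries

### 2.1. Basic notation and definitions

For $S\subseteq\{1,\dots,p\}$, let $P_S$ be the span of the columns $x_i$, $i\in S$. Let $V(S)$ be the $|S|$-dimensional volume of the parallelepiped they generate, with $V(\emptyset)=1$. Volume is base times height, so
$$
V(S\cup\{j\})=V(S)\operatorname{dist}(x_j,P_S)\qquad(j\notin S).\tag{1}
$$
For $\delta>0$, a nonempty set $S$ is *$\delta$-wide* if $\operatorname{dist}(x_i,P_{S\setminus\{i\}})\ge\delta$ for all $i\in S$. The columns in such a set are linearly independent.

### 2.2. Minimax risk

If $\sigma=0$, Theorem 1 holds with $P$ the span of all the columns, since then $H_P(y)=y$. If $\sigma>0$, replacing $X$ by $X/\sigma$ and $\sigma$ by $1$ divides all the risks by $\sigma^2$. From now on we take $\sigma=1$ and drop it from the notation.

### 2.3. Nearest neighbor estimator

Since $K$ is compact, nearest points exist. Ties may be broken by any measurable rule. We write $R_N(K)$ for the risk of $N_K$ over $K$.

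The error of $H_P$ is the sum of $Pg$ and an orthogonal term. That term is the error of the nearest neighbor estimator for $P^\perp K=(P^\perp X)\ell_q$ in the space $P^\perp$, where the noise $P^\perp g$ is again standard Gaussian. Hence
$$
R_{H_P}(K)=\dim P+R_N\big((P^\perp X)\ell_q\big).\tag{2}
$$

## 3. Projected nearest neighbor estimator

We first choose the subspace. Define the penalized volume
$$
\Phi(S)=\frac{V(S)}{(|S|!)^{1/q}}.
$$

**Lemma 3.** *Let $S$ maximize $\Phi$ over all subsets of $\{1,\dots,p\}$, and let $k=|S|$. Then:*

*(a) $\operatorname{dist}(x_j,P_S)\le(k+1)^{1/q}$ for every $j$;*

*(b) if $k\ge1$, then $S$ is $k^{1/q}$-wide.*

*Proof.* We have $\Phi(S)\ge\Phi(\emptyset)=1$, so the columns in $S$ are linearly independent. For $j\notin S$ and $i\in S$, identity (1) gives
$$
\frac{\Phi(S\cup\{j\})}{\Phi(S)}=\frac{\operatorname{dist}(x_j,P_S)}{(k+1)^{1/q}},\qquad
\frac{\Phi(S\setminus\{i\})}{\Phi(S)}=\frac{k^{1/q}}{\operatorname{dist}(x_i,P_{S\setminus\{i\}})}.\tag{3}
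$$
Both ratios are at most $1$. For $j\in S$, statement (a) is trivial. ∎

Property (a) is what the upper bound needs.

**Proposition 4.** *If every column of $X$ has length at most $\Delta$, then*
$$
R_N(X\ell_q)\le 9+40\,\Delta^qL.
$$

Property (b) is what the lower bound needs.

**Proposition 5.** *If $X$ has a $\delta$-wide set of $k$ columns, then*
$$
R^*(X\ell_q)\ge\frac{k}{1+\pi^2k^{2/q}/\delta^2}.
$$

The propositions are proved in Sections 5.1 and 5.2. Theorem 1 follows by substitution, which is carried out in Section 5.3.

**Remark 1.** The subspace in [21] realizes the Kolmogorov width $d_k(K)=\min_{\dim P=k}\max_j\operatorname{dist}(x_j,P)$. For the $k$ of Lemma 3, such a subspace also satisfies (a). Our proof therefore applies to that estimator as well.

**Remark 2.** Proposition 5 also yields the width lower bound of [21, Theorem 11]. Suppose that $k\ge1$ and $d_k(K)>0$, and let $S$ maximize $V$ among sets of size $k$. By (1), each $x_i$ with $i\in S$ is a column farthest from $P_{S\setminus\{i\}}$. So $S$ is $d_k(K)$-wide, and
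$$
R^*(K)\ge\tfrac1{11}\min\big(k,\;k^{1-2/q}d_k(K)^2\big).
$$

## 4. Algorithms

Lemma 3 compares $S$ only with sets that differ from it by one column. An approximate local maximum of $\Phi$ is therefore enough, and the semidefinite relaxation [19] used in [21] can be avoided.

**Algorithm 1.** Start from $S=\emptyset$. With $k$ denoting the current size of $S$, apply either of the following moves until neither is possible.

1. Add to $S$ an index $j$ with $\operatorname{dist}(x_j,P_S)>(k+1)^{1/q}$.
2. Delete from $S$ an index $i$ with $\operatorname{dist}(x_i,P_{S\setminus\{i\}})<k^{1/q}/2$.

Return $P=P_S$. Return $\bar R=90kL$ if $k\ge1$, and $\bar R=4\Delta^2$ if $k=0$.

In counting operations, we regard $L$ and the thresholds $j^{1/q}$ as given.

*Proof of Theorem 2.* The columns in $S$ stay linearly independent, so $|S|\le n$ and $\Phi(S)\le\max(1,\Delta)^n$. Initially $\Phi=1$. By (3), an addition increases $\Phi$ and a deletion more than doubles it. There are thus at most $n\log_2\max(1,\Delta)$ deletions, and the additions outnumber them by at most $n$. Each move is found by comparing ratios of Gram determinants with the squared thresholds.

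The final set satisfies Lemma 3(a), and it is $(k^{1/q}/2)$-wide if $k\ge1$. The argument of Section 5.3 applies with one change: for $k\ge1$, Proposition 5 now gives $R^*(K)\ge k/(1+4\pi^2)\ge k/41$. Hence $R_{H_P}(K)\le\bar R\le 3690\,L\,R^*(K)$.

For $q=1$ and rational input, the comparisons and the projection are exact rational computations of polynomial size. Finding the nearest point of $(P^\perp X)\ell_1$ amounts to minimizing a convex quadratic function over a simplex, and rational convex quadratic programs are solvable in polynomial time [10]. ∎

## 5. Proofs

### 5.1. Proof of Proposition 4

We may assume $\Delta>0$. Put $\lambda=4\log(ep)$ and
$$
Z=\max_{J\subseteq\{1,\dots,p\}}\big(\|P_Jg\|^2-\lambda|J|\big).
$$
A standard normal variable $\xi$ satisfies $\mathbb E e^{\xi^2/4}=\sqrt2$, and $\dim P_J\le|J|$. Bounding the maximum by a sum, we get
$$
\mathbb E e^{Z/4}\le\sum_J\Big(\frac{\sqrt2}{ep}\Big)^{|J|}=\Big(1+\frac{\sqrt2}{ep}\Big)^p\le e^{\sqrt2/e}.
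$$
By Jensen's inequality, $4\,\mathbb EZ\le16\sqrt2/e<9$.

Now fix $y\in K$ and $g$, and let $h=N_K(y+g)-y$. Since $|s-t|^q\le|s|^q+|t|^q$, we can write $h=\sum_jv_jx_j$ with $\sum_j|v_j|^q\le2$. Define
$$
F(w)=4g\cdot w-\|w\|^2.
$$
The nearest point property gives $\|g-h\|\le\|g\|$, which is equivalent to $\|h\|^2\le F(h)$. On sparse vectors $F$ is easy to bound: for $w\in P_J$,
$$
F(w)=4\|P_Jg\|^2-\|2P_Jg-w\|^2\le4Z+4\lambda|J|.\tag{4}
$$

We round $h$ to a sparse vector. Put $\tau=\sqrt\lambda/\Delta$ and $b_j=\min(1,|v_j|/\tau)$. Include each $j$ in $J$ independently with probability $b_j$, and set
$$
w=\sum_{j\in J}\frac{v_j}{b_j}\,x_j .
$$
Let $\mathbb E'$ denote expectation over $J$ alone. Then $\mathbb E'w=h$. Since $\min(1,t)\le t^q$ for $t\ge0$,
$$
\mathbb E'|J|=\sum_jb_j\le2\tau^{-q}=2\Delta^q\lambda^{-q/2}.
$$
Only the indices with $0<b_j<1$ contribute to the variance, and for them $v_j^2/b_j=\tau^2b_j$. Thus
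$$
\mathbb E'\|w-h\|^2=\sum_{0<b_j<1}(1-b_j)\frac{v_j^2}{b_j}\|x_j\|^2\le\tau^2\Delta^2\sum_jb_j=\lambda\,\mathbb E'|J|.
$$
Averaging (4) over $J$, we obtain
$$
\|h\|^2\le F(h)=\mathbb E'F(w)+\mathbb E'\|w-h\|^2\le4Z+5\lambda\,\mathbb E'|J|\le4Z+10\Delta^q\lambda^{1-q/2}.
$$
Take the expectation over $g$ and use $\lambda^{1-q/2}\le4L$. ∎

### 5.2. Proof of Proposition 5

Let $S$ be the wide set, and let $(u_i)_{i\in S}$ be the basis of $P_S$ dual to $(x_i)_{i\in S}$. Thus $u_i\cdot x_i=1$ and $u_i$ is orthogonal to $P_{S\setminus\{i\}}$. It follows that
$$
\|u_i\|=1/\operatorname{dist}(x_i,P_{S\setminus\{i\}})\le1/\delta .
$$

Put $a=k^{-1/q}$. Let $t_i$, $i\in S$, be independent of each other and of $g$, each with density $\cos^2(\pi t/2)$ on $[-1,1]$. The random vector $y=a\sum_{i\in S}t_ix_i$ ranges over a parallelepiped $Q\subseteq P_S$, and $Q\subseteq K$ because $ka^q=1$. As $t_i=u_i\cdot y/a$, the joint density of $(y,\tilde y)$ on $Q\times\mathbb R^n$ is
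$$
f(y,z)=C\,e^{-\|z-y\|^2/2}\prod_{i\in S}\cos^2\Big(\frac{\pi\,u_i\cdot y}{2a}\Big),
$$
where $C$ is a normalizing constant.

Let $\nabla$ denote the gradient in $y$ within $P_S$, and set
$$
W=\frac{\nabla f}{f}(y,\tilde y)=P_Sg-\frac\pi a\sum_{i\in S}\tan\Big(\frac{\pi t_i}2\Big)u_i .
$$
The $k+1$ terms on the right are independent and centered. Also $\mathbb E\tan^2(\pi t_i/2)=\int_{-1}^1\sin^2(\pi t/2)\,dt=1$. Hence
$$
\mathbb E\|W\|^2=k+\frac{\pi^2}{a^2}\sum_{i\in S}\|u_i\|^2\le k\Big(1+\frac{\pi^2k^{2/q}}{\delta^2}\Big).\tag{5}
$$

Let $M$ be any estimator with finite risk. For fixed $z$, the function $f(\cdot,z)$ is smooth on $Q$ and vanishes on its boundary. The vector field $y\mapsto P_SM(z)-y$ on $P_S$ has divergence $-k$. Integration by parts therefore gives
$$
\int_Q(M(z)-y)\cdot\nabla f(y,z)\,dy=k\int_Qf(y,z)\,dy .
$$
Integrating over $z$ yields $\mathbb E[(M(\tilde y)-y)\cdot W]=k$. Fubini's theorem applies because both factors are square integrable. By the Cauchy–Schwarz inequality,
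$$
k^2\le\mathbb E\|M(\tilde y)-y\|^2\;\mathbb E\|W\|^2\le R_M(K)\,\mathbb E\|W\|^2 .
$$
Together with (5), this proves the proposition. ∎

### 5.3. Proof of Theorem 1

Take $S$ and $k$ from Lemma 3, and let $P=P_S$.

*Case 1: $k\ge1$.* By Lemma 3(a), the columns of $P^\perp X$ have length at most $(k+1)^{1/q}$. So (2) and Proposition 4 give
$$
R_{H_P}(K)\le k+9+40(k+1)L\le90kL .
$$
By Lemma 3(b) and Proposition 5, $R^*(K)\ge k/(1+\pi^2)\ge k/11$. Hence $R_{H_P}(K)\le990\,L\,R^*(K)$.

*Case 2: $k=0$.* Here $H_P=N_K$, and Lemma 3(a) says that $\Delta=\max_j\|x_j\|\le1$. Since $\ell_q\subseteq\ell_1$, the set $K$ lies in the ball of radius $\Delta$ about the origin, so $R_{H_P}(K)\le4\Delta^2$. If $\Delta=0$, we are done. Otherwise a longest column forms a $\Delta$-wide set, and Proposition 5 gives $R^*(K)\ge\Delta^2/(\Delta^2+\pi^2)\ge\Delta^2/11$. Hence $R_{H_P}(K)\le44\,R^*(K)$. ∎
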